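\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PCond}{\texttt{PCond}}
\newcommand{\Eval}{\texttt{Eval}}
\newcommand{\Toss}{\texttt{Toss}}
\newcommand{\Sampler}{\texttt{Sampler}}
\newcommand{\Scanner}{\texttt{Scanner}}
\newcommand{\Heads}{\mathsf{Heads}}
\newcommand{\Tails}{\mathsf{Tails}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\RL}{\texttt{RL}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}

\title{Optimal Prover--Verifier Trade-offs For Distribution Testing\\ With Pairwise Conditional Oracles}
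\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas, Bun, Canonne and Sivakumar (2025) showed that every label-invariant property of a distribution over $[N]$ can be verified with polylogarithmically many samples and pairwise conditional queries. Their honest prover knows the distribution exactly, and their protocol takes $\Ot(\sqrt N)$ bits and polylogarithmically many rounds.

We determine how much access to the distribution the honest prover needs. Suppose that the verifier makes $V$ oracle calls, the prover draws $S$ samples and makes $Q$ pair queries, and $C$ bits are exchanged. Up to polylogarithmic factors, all label-invariant properties can be tolerantly verified if and only if
\[
\bigl(V^2+S\cdot\min\{V,C\}\bigr)\,(V+Q)\ \ge\ N .
\]
The upper bound uses two messages, and the lower bound holds for any number of rounds. In particular, a verifier with $\Ot(\log^2N)$ calls can be convinced in one round, with $\Ot(\log^3 N)$ bits, by a prover that makes $\Ot(\sqrt N)$ calls. No polylogarithmic verifier admits a polynomially cheaper prover.
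\end{abstract}

\section{Introduction}

A distribution tester has oracle access to an unknown distribution $\D$ over $[N]$. It must decide whether $\D$ has a given property or is far from it in total variation distance. Many basic properties are \emph{label-invariant}, meaning that they depend only on the multiset of probabilities. Bounds on entropy and on support size are examples. Testing such properties from samples can cost nearly $N$ samples. Chiesa and Gur~\cite{CG18} proposed to delegate the work to an untrusted prover, and Herman and Rothblum~\cite{HR22,HR23} showed that $\Ot(\sqrt N)$ samples then suffice for the verifier. The exponent cannot be improved, even for uniformity~\cite{CG18}.

Biswas, Bun, Canonne and Sivakumar~\cite{BBCS25} got past this barrier by giving the verifier a \emph{pairwise conditional} (\PCond) oracle~\cite{CRS15}, which can also sample from $\D$ conditioned on any two points. Their main theorem verifies any label-invariant property with $\Ot(\log^4N)$ oracle calls for constant proximity, whereas an unaided tester may need $\Omega(N^{1/3})$. The remaining costs are large. The protocol communicates $\Ot(\sqrt N)$ bits over polylogarithmically many rounds, and its honest prover must know every probability exactly. They leave all three costs as open problems.

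The prover's cost decides whether delegation is worthwhile. Someone who can afford to test $\D$ should not have to learn all of $\D$ in order to report the result. When both parties have only samples, this cost can be unavoidable. For natural properties such as being uniform over the support, any nontrivial saving for the verifier forces the prover to draw linearly many samples~\cite{HR25}. This paper is about the corresponding question for pair queries.

\begin{framed}
\noindent\emph{How many samples and pair queries does it take to prove a label-invariant claim, as a function of the verifier's budget and of the communication?}
\end{framed}

\subsection{Our Results}

We answer this question up to polylogarithmic factors, for all budgets. Table~\ref{tab} lists some special cases.

\begin{table}[h]
\centering\small
\begin{tabular}{lcccc}
\toprule
 & Verifier's calls & Honest prover & Communication & Messages\\
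\midrule
\cite{BBCS25} & $\Ot(\log^4N)$ & knows $\D$ & $\Ot(\sqrt N)$ & $\poly(\log N)$\\
Theorem~\ref{thm:main} & $\Ot(\log^2N)$ & $\Ot(\sqrt N)$ calls & $\Ot(\log^3N)$ & 2\\
\midrule
General trade-off & $V$ & $\sqrt{N/V}$ calls & $V$ & 2\\
Short messages & $V$ & $\min\{\sqrt N,\,N/V^2\}$ calls & $\poly(\log N)$ & 2\\
Sample-only prover & $V$ & $N/V^2$ samples & $V$ & 2\\
No prover & $N^{1/3}$ & -- & 0 & 0\\
\bottomrule
\end{tabular}
\caption{Verifying all label-invariant properties with constant proximity. The last four rows omit $\poly(\log N)$ factors. For $V\ll N^{1/3}$, each prover cost is optimal up to such factors, by Theorem~\ref{thm:lb}.}
\label{tab}
\end{table}

\begin{theorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:prop}]
Let $V,C\ge1$ and $S,Q\ge0$ satisfy $(V^2+S\min\{V,C\})(V+Q)\ge N$. For $0\le\tau_c<\tau_f\le 1$, every label-invariant property has a two-message proof system that accepts $\tau_c$-close distributions and rejects $\tau_f$-far ones. Up to factors $\poly(\log N,1/(\tau_f-\tau_c))$, the verifier makes $V$ oracle calls, the honest prover draws $S$ samples and makes $Q$ pair queries, and the communication is $C$ bits. Soundness holds against provers that know $\D$.
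\end{theorem}

The choice $V=C=1$ and $S=Q=\lceil\sqrt N\rceil$ improves the main theorem of~\cite{BBCS25} in every column of the table. The protocol is \emph{doubly sublinear}: verifying is cheaper than testing, and proving is cheaper than learning. The choice $S=Q=0$ gives a tester with $\Ot(N^{1/3})$ calls. So the exponent in the testing lower bound of~\cite{BBCS25} is the right one, which they had also left open.

Our second result is that no other combination of budgets works.

\begin{theorem}[Informal version of Theorem~\ref{thm:lb} and Proposition~\ref{prop:ma}]
There is a label-invariant property for which every proof system, with any number of rounds, satisfies
\[
\bigl(V^2+S\min\{V,\,C\log N\}\bigr)(V+Q)=\Omega(N).
\]
If the only message is from the prover, then $VC=\Omega(N^{1/3})$, even for a prover that knows $\D$.
\end{theorem}

\subsection{Technical Overview}

\paragraph{Comparing With A Point Of Known Mass:}
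Pair queries reveal ratios of probabilities, but not their scale. We use the prover to simulate a pair query between a point $x$ and an imaginary point of mass $1/M$. The verifier hashes $[N]$ into $M$ cells and names one of them. A secret fair coin decides whether this is the cell of a hidden sample $z$ or a uniformly random decoy. The prover returns a point $y$ of the cell, and the verifier makes one pair query on $\{x,y\}$. It records $\Heads$ if the cell was planted, $z=y$, and $x$ wins the query. It records $\Tails$ if the cell was a decoy and $y$ wins. The odds of these two outcomes are
\[
\D[y]\cdot\frac{\D[x]}{\D[x]+\D[y]}\ :\ \frac1M\cdot\frac{\D[y]}{\D[x]+\D[y]}\quad=\quad M\D[x]:1 .
\]
The prover's choice cancels. A cheater can make outcomes rare, but it cannot bias them. Since the identity holds conditionally on the transcript, all trials can be run in parallel.

\paragraph{Answering Cheaply:}
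An honest prover only has to return a fairly heavy point of the cell. It can wait for a sample to fall in the cell, at cost about $M$, or run a tournament inside the cell, at cost about $N/M$. The smaller of these is at most $\sqrt N$. If decoys are made $t$ times rarer, the odds become $tM\D[x]:1$. This takes $t$ times as many trials, but the prover can answer all of them from the same $M$ samples. The verifier can also answer its own challenges. Sampling therefore reaches all scales up to $V^2+S\min\{V,C\}$, and tournaments reach all scales above $N/(V+Q)$. Our condition says that these two ranges meet.

\paragraph{The Lower Bound:}
If the ranges do not meet, we choose $s$ between them and compare uniform distributions on random sets of sizes $s$ and $2s$. A cheater runs the honest code on samples from a random $s$-subset of the support. The only remaining evidence is the overlap between the two parties' samples. When this overlap is nonempty, we must show that measuring it takes much communication, although each party can privately test points for membership in the other's sample. We remove these private tests by making the parties announce their predictable points. We then apply a reverse hypercontractive inequality.

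\subsection{Other Related Work}

\paragraph{Sublinear Provers:}
Doubly sublinear proofs of proximity were introduced by Amir, Goldreich and Rothblum~\cite{AGR25}. For distributions with sample access, Goldreich and Rothblum~\cite{GR25} construct properties that have such proofs. Goldreich, Herman and Rothblum~\cite{GHR25} give prover--verifier trade-offs for proving that two distributions are far apart, and Canonne et al.~\cite{CPS26} verify such claims with constantly many samples. These works do not use conditional queries.

\paragraph{Conditional Sampling:}
The model is due to~\cite{CFGM16,CRS15}. With conditioning on arbitrary sets, label-invariant properties can be tested with polylogarithmically many queries and no prover~\cite{CFGM16}. Our hard property is the ``even uniblock'' property of that paper. The balance between collisions and uniform probes that produces $N^{1/3}$ also appears in sum estimation~\cite{MPX07}.

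\paragraph{Techniques:}
Asking for a point in a random hash cell comes from the set lower bound protocol of Goldwasser and Sipser~\cite{GS86}. Asking for a hidden sample comes from the upper bound protocol of Fortnow~\cite{For87} and Aiello and H{\aa}stad~\cite{AH91}. Unhashed versions of both appear in~\cite{BBCS25}. We merge the two tests into one exact identity, whose cancellation resembles Bennett's acceptance ratio method~\cite{Ben76}. In the lower bound, discarding blind queries follows~\cite{BBCS25}, and announcing predictable points is in the spirit of~\cite{IR89,BM09}. Lemma~\ref{lem:rect} is a variant of the reverse hypercontractive inequalities of Mossel, Oleszkiewicz and Sen~\cite{MOS13}. Inequalities of this type were applied to the communication cost of correlation testing in~\cite{ST20}.

\section{Preliminaries}

\paragraph{General Notation}
Throughout, $N\ge3$. We write $\D[x]$ for the mass of $x$, and $\Ot(f)$ for $f\cdot\poly(\log f)$. Entropy $H$ and relative entropy are in nats.

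\begin{definition}
A property $\Pi$ is \emph{label-invariant} if it is closed under permutations of $[N]$. The \emph{relabelling distance} $\RL(\D,\D')$ is the least total variation distance between $\D$ and a permuted copy of $\D'$.
\end{definition}

For label-invariant $\Pi$, the triangle inequality gives
\begin{equation}\label{eq:lip}
|\TV(\D,\Pi)-\TV(\D',\Pi)|\le\RL(\D,\D').
\end{equation}

\paragraph{Oracle Access Models}
A \emph{call} to the \PCond{} oracle is either a sample from $\D$ or a \emph{pair query} $\{x,y\}$. In a pair query, $x$ \emph{wins} with probability $\D[x]/(\D[x]+\D[y])$, and otherwise $y$ wins. As in~\cite{BBCS25}, the oracle returns $\mathsf{FAIL}$ if both masses are zero. If $x=y$, we flip a fair coin to decide which of the two roles wins. Each party's calls and coins are private.

\paragraph{Proof Systems}
A \emph{$(V,S,Q,C)$-protocol} has a verifier that makes at most $V$ calls, an honest prover that draws at most $S$ samples and makes at most $Q$ pair queries, and at most $C$ bits of communication. As usual, the bits exchanged so far determine who speaks next. A party halts rather than exceed its budget, whatever answers it receives. The protocol \emph{verifies} $\Pi$ with parameters $\tau_c<\tau_f$ if the following hold.
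\begin{itemize}
\item \textbf{Completeness:} if $\TV(\D,\Pi)\le\tau_c$ and the prover is honest, the verifier accepts with probability at least $2/3$.
\item \textbf{Soundness:} if $\TV(\D,\Pi)\ge\tau_f$, then against every prover, even one that knows $\D$, the verifier accepts with probability at most $1/3$.
\end{itemize}

\subsection{Useful Tools}

Besides the inequalities of Chernoff, Hoeffding and Pinsker, we use the following bound of Barbour and Hall~\cite{BH84}:
\begin{equation}\label{eq:poi}
\TV\bigl(\mathrm{Bin}(n,p),\mathrm{Poisson}(np)\bigr)\le p .
\end{equation}
The next lemma is a standard knockout tournament (see~\cite{FOPS17}).

\begin{lemma}[Knockout]\label{lem:ko}
Given a nonempty set $B\subseteq[N]$, one can use $O(|B|)$ pair queries to find a point $y\in B$ which, with probability at least $1/2$, satisfies $\D[y]\ge\frac12\max_{z\in B}\D[z]$.
\end{lemma}
\begin{proof}
Play a single-elimination tournament, with byes where needed. Decide each match of round $i$ by a majority of $O(i^5)$ queries, and arbitrarily on $\mathsf{FAIL}$. By Hoeffding's inequality, except with probability $2^{-i-1}$, the winner of the match has at least $1-1/(4i^2)$ times the larger mass. Follow the path from a heaviest point to the final. With probability at least $1/2$ no match on this path fails, and then the champion has at least $1-\sum_i1/(4i^2)>1/2$ times the maximum mass. The cost is $O(|B|\sum_i2^{-i}i^5)=O(|B|)$.
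\end{proof}

\begin{lemma}[Rectangles]\label{lem:rect}
Let $0<\rho\le1/24$. For $i\in[N]$, let $\mu_i$ be a law on a finite set $\mathcal A_i\times\mathcal B_i$, let $\nu_i$ be the product of its marginals, and suppose that $\mu_i\ge(1-\rho)\nu_i$ pointwise. Put $\mu=\bigotimes_i\mu_i$ and $\nu=\bigotimes_i\nu_i$. Then for all $A\subseteq\prod_i\mathcal A_i$ and $B\subseteq\prod_i\mathcal B_i$,
\[
\mu(A\times B)\ge\nu(A\times B)^{1+8\rho}.
\]
Hence, if every level set of a function $\Gamma$ is such a rectangle, its laws satisfy $\mathrm{KL}(\nu_\Gamma\|\mu_\Gamma)\le8\rho H_\nu(\Gamma)$.
\end{lemma}
\begin{proof}
Let $r=1-6\rho$ and $\|f\|_r=(\E f^r)^{1/r}$. We show that $\E_\mu[fg]\ge\|f\|_r\|g\|_r$ for nonnegative functions $f$ and $g$ of the first and second arguments respectively. Taking indicators proves the lemma, since $1/r\le1+8\rho$.

Consider a single coordinate. We may assume that $\E f=\E g=1$. Put $h_f=\E(\sqrt f-1)^2=2-2\E\sqrt f\le2$, and define $h_g$ likewise. Pointwise,
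\[
(f-1)(g-1)\ge-3(\sqrt f-1)^2-3(\sqrt g-1)^2 .
\]
Indeed, by symmetry only the case $f\ge1\ge g$ needs proof. With $\alpha=\sqrt f-1\ge0$ and $\beta=1-\sqrt g\in[0,1]$, we have $(f-1)(1-g)=(\alpha^2+2\alpha)(2\beta-\beta^2)\le\alpha^2+4\alpha\beta\le3\alpha^2+2\beta^2$.

Write $\mu=(1-\rho)\nu+\rho\mu'$, where the law $\mu'$ has the same marginals as $\mu$. Since $3\rho(h_f+h_g)\le1/2$,
\[
\E_\mu[fg]=1+\rho\,\E_{\mu'}[(f-1)(g-1)]\ge1-3\rho(h_f+h_g)\ge e^{-6\rho(h_f+h_g)} .
\]
On the other hand, $f^r\le(1-12\rho)f+12\rho\sqrt f$ by the weighted AM--GM inequality. So $\E f^r\le1-6\rho h_f$ and $\|f\|_r\le e^{-6\rho h_f}$. The same holds for $g$, which settles this case.

In general, fix all coordinates but the last and apply the single-coordinate case. Then apply induction to the functions $(\E_{\mathrm{last}}f^r)^{1/r}$ and $(\E_{\mathrm{last}}g^r)^{1/r}$ of the remaining coordinates.
\end{proof}

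\section{Lower Bounds For Pairwise Conditional Proof Systems}

Let $\Pi^\star$ consist of the distributions that are uniform on a set whose size is a power of $4$. Uniform distributions on sets of sizes $s\le s'$ are at distance at least $1-s/s'$. So a distribution that is uniform on $2\cdot4^i$ points is at distance at least $1/2$ from $\Pi^\star$.

\begin{theorem}[Trade-off Lower Bound]\label{thm:lb}
Let $V,C\ge1$ and $S,Q\ge0$. Every $(V,S,Q,C)$-protocol that verifies $\Pi^\star$ with $\tau_c=0$ and $\tau_f=1/2$ satisfies
\[
\bigl(V^2+S\min\{V,\,C\ln N\}\bigr)(V+Q)=\Omega(N).
\]
\end{theorem}

\subsection{Detecting An Overlap With Private Membership Queries}

We first study a two-party problem. Alice holds $X\subseteq[N]$ and Bob holds $T\subseteq[N]$. They exchange at most $C\ge1$ bits, after which Alice accepts or rejects. Each may also ask private questions of the form ``is $y\in X\cup T$?''. Their two budgets for such queries sum to $W\ge1$. For a law $\mu$ on $\{0,1\}^2$, we write $(X,T)\sim\mu^{\otimes N}$ if the pairs $(\mathbf 1[y\in X],\mathbf 1[y\in T])$ are independent with law $\mu$.

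\begin{lemma}[Weakly Correlated Sets]\label{lem:two}
Let $\nu$ be the product of the marginals of $\mu$. Suppose that $\mu(1,1)\ge\nu(1,1)$, and that $\mu\ge(1-\rho)\nu$ with $0<\rho\le1/96$. Suppose that both marginals have mean at most $p$, where $p\ge1/N$ and $Wp\le\eta/e^2$ for some $\eta\in(0,1)$. Then Alice's acceptance probabilities under $\mu^{\otimes N}$ and $\nu^{\otimes N}$ differ by at most $3\eta+O(\sqrt{\rho C\ln N})$.
\end{lemma}
\begin{proof}
By averaging, fix the coins of both parties. We abbreviate the two input laws to $\mu$ and $\nu$. Put $\theta=\eta/W\ge e^2p$.

\textbf{Removing the queries.}
We define a deterministic simulation that uses no oracle. At the start, and after each bit of the original protocol, the parties perform a \emph{cleaning}. Call $y$ \emph{predictable for Alice} if she has made no announcement about $y$ and
\[
\nu(y\in X\mid\text{transcript so far})\ge\theta .
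\]
Define this for Bob in the same way, with $T$ in place of $X$. While some point is predictable, take the first one in a fixed order, and let the party concerned announce whether it lies in their set.

Between cleanings the parties run the original protocol. Alice answers her own query $y$ with ``yes'' exactly when $y\in X$ or Bob has announced that $y\in T$. Bob does the symmetric thing. A \emph{mistake} is a wrong answer. If there is no mistake, the simulation reaches the same decision as the original protocol.

A mistake by Alice is a ``no'' for a point $y\in T\setminus X$ about which Bob has announced nothing. Under $\nu$, the sets $X$ and $T$ remain independent given any partial transcript. Alice's queries depend only on $X$ and the transcript, and are made when no point is predictable. So each of them is a mistake with probability at most $\theta$. The same holds for Bob, and therefore
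\begin{equation}\label{eq:mist}
\nu(\text{mistake})\le W\theta=\eta .
\end{equation}

\textbf{The transcript has small entropy.}
Let $\Gamma$ be the transcript of the simulation, and let $k$ be the number of positive announcements in it. A transcript with $k$ positive announcements has $\nu$-probability at most $p^k$. Hence $H_\nu(\Gamma)\ge\E_\nu[k]\ln(1/p)$.

An announcement that is positive with conditional probability $q\ge\theta$ has entropy at most $q\ln(e/q)\le q\ln(e/\theta)$. The sum of these probabilities $q$ along the run has expectation $\E_\nu[k]$. By the chain rule,
\[
H_\nu(\Gamma)\le C+\E_\nu[k]\ln(e/\theta).
\]
Since $\ln(1/p)-\ln(e/\theta)\ge1$, the two bounds give $\E_\nu[k]\le C$. Consequently
\begin{equation}\label{eq:ent}
H_\nu(\Gamma)\le C\ln(e^2/\theta)\le C\ln(1/p)\le C\ln N .
\end{equation}

\textbf{Making mistakes visible.}
We must also bound the probability of a mistake under $\mu$. Neither party can see a mistake, so for the analysis we reveal to both a random half of the inputs.

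Under $\nu$, form $X'\subseteq X$ and $T'\subseteq T$ by keeping each element of each set independently with probability $1/2$, and put $Z=(X',T')$. In one coordinate this gives a law $\hat\nu(v,z)$, where $v\in\{0,1\}^2$ records membership in $(X,T)$ and $z\in\{0,1\}^2$ records membership in $(X',T')$. Define
\[
\hat\mu(v,z)=\hat\nu(v,z)+\mathbf 1[z=(0,0)]\,\bigl(\mu(v)-\nu(v)\bigr),
\]
and take the coordinates to be independent. Since $\hat\nu(v,(0,0))\ge\nu(v)/4$, we have $\hat\mu\ge(1-4\rho)\hat\nu\ge0$. Under $\hat\mu$, the variable $v$ has law $\mu$, and $z$ has the same law as under $\hat\nu$. Given $z$, the law $\hat\nu$ is a product, and $\hat\mu$ has the same two marginals, because $\mu-\nu$ has zero marginals. So Lemma~\ref{lem:rect} applies conditionally on $Z$, with parameter $4\rho$.

Let Alice raise a \emph{flag} if she answered ``no'' for a point of $T'$, and let Bob raise one if he answered ``no'' for a point of $X'$. Let $\Gamma^+$ consist of $\Gamma$, Alice's decision and the two flags. For fixed $Z$, the level sets of $\Gamma^+$ are rectangles, and $H_{\hat\nu}(\Gamma^+\mid Z)\le C\ln N+3$ by~\eqref{eq:ent}. By Lemma~\ref{lem:rect} and Pinsker's inequality, the laws of $(Z,\Gamma^+)$ under $\hat\mu$ and $\hat\nu$ are at total variation distance at most
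\[
\Delta=\sqrt{16\rho\,(C\ln N+3)} .
\]

A flag implies a mistake, so $\hat\mu(\text{flag})\le\eta+\Delta$ by~\eqref{eq:mist}. Conversely, fix $(X,T)$ on which a mistake occurs, say by Alice at $y\in T\setminus X$. The assumption $\mu(1,1)\ge\nu(1,1)$ gives $\mu(0,1)\le\nu(0,1)$. So under $\hat\mu$ the conditional probability of $y\in T'$ is $\nu(0,1)/(2\mu(0,1))\ge1/2$. Hence $\mu(\text{mistake})\le2(\eta+\Delta)$.

The simulation thus changes the acceptance probability by at most $\eta$ under $\nu$, and by at most $2(\eta+\Delta)$ under $\mu$. Its own acceptance probabilities under the two laws differ by at most $\Delta$. The total is $3\eta+3\Delta$.
\end{proof}

\subsection{Proof Of The Trade-off}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We may assume $S\ge1$, as this changes the left side by at most a factor $2$. Put $K=V^2+S\min\{V,C\ln N\}$. Let $\eta>0$ be a small absolute constant, and suppose that $K(V+Q)\le\eta^8N/8$. Choose a power $s$ of $4$ in $[K/\eta^4,4K/\eta^4]$. Then both $u=s$ and $u=2s$ satisfy
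\begin{equation}\label{eq:u}
K\le\eta^4u\qquad\text{and}\qquad u(V+Q)\le\eta^4N .
\end{equation}

Let $\D$ be uniform on a uniformly random set $U$ of size $u$. Consider the prover that picks a uniformly random subset of $U$ of size $s$ and runs the honest strategy, drawing its samples from this subset. Its pair queries go to the real oracle. For $u=s$ this is the honest prover, so the verifier accepts with probability at least $2/3$. For $u=2s$ it accepts with probability at most $1/3$, by soundness. We show that both probabilities are within $O(\eta)$ of the same number, which is a contradiction for small $\eta$.

\textbf{Step 1: samples become sets.}
Put $a=V/\eta$, $b=S/\eta$ and $\rho=\max\{a,b\}/u$. Then $\rho\le K/(\eta u)\le\eta^3$. Given $U$, form independent subsets $X,T\subseteq U$ by keeping each point with probability $a/u$ and $b/u$ respectively. By Chebyshev's inequality, $|X|\ge V$ and $|T|\ge S$ except with probability $O(\eta)$. If a set is too small, its owner pads it arbitrarily when drawing samples below.

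The verifier's samples are distinct except with probability $V^2/u\le\eta^4$. So we may let it read its samples from $X$ in random order. The prover's samples have the repetition pattern of $S$ uniform draws from $[s]$, and their distinct values form a uniformly random tuple of distinct points of $U$. So the prover may generate the pattern with its own coins and read the values from $T$ in random order. These changes cost $O(\eta)$ in total variation distance. The resulting programs do not depend on $u$.

\textbf{Step 2: the support becomes $X\cup T$.}
A pair query can be simulated by two membership queries to $U$ and a coin, so the parties make at most $W=2(V+Q)$ membership queries. Answer them according to $X\cup T$ instead. Given $X$, $T$ and the coins, each point outside $X\cup T$ lies in $U$ with probability at most $u/N$. By~\eqref{eq:u}, this changes the run with probability at most $Wu/N\le2\eta^4$. We now have a two-party protocol as in Lemma~\ref{lem:two}, and only the law of its input depends on $u$.

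\textbf{Step 3: independent coordinates.}
Now form $U$ by including each point of $[N]$ independently with probability $u/N$. Let $q\le2\rho$ be the probability that a given point of $U$ enters $X\cup T$. The law of $|X\cup T|$ changes from $\mathrm{Bin}(u,q)$ to $\mathrm{Bin}(N,qu/N)$, while the law of $(X,T)$ given this size is unchanged. By~\eqref{eq:poi}, the cost is at most $4\rho$.

We now have $(X,T)\sim\mu^{\otimes N}$, where $\mu$ has marginal means $a/N$ and $b/N$, and $\mu(1,1)=ab/(uN)$. The product $\nu$ of these marginals does not depend on $u$. We have $\mu(1,1)\ge\nu(1,1)$, and hence $\mu(0,0)\ge\nu(0,0)$. Moreover,
\[
\mu(1,0)=\frac aN\Bigl(1-\frac bu\Bigr)\ge(1-\rho)\,\nu(1,0),
\]
and similarly for $(0,1)$.

\textbf{Step 4: independent sets.}
If $V\le C\ln N$, then $SV\le K$, and
\[
\TV(\mu^{\otimes N},\nu^{\otimes N})\le N\,\TV(\mu,\nu)\le 2ab/u\le2\eta^2 .
\]
If $V>C\ln N$, then $\max\{V,S\}\,C\ln N\le K$, so $\rho C\ln N\le\eta^3$. With $p=\max\{a,b\}/N=\rho u/N$, we have $p\ge1/N$ and $Wp\le2\eta^7\le\eta/e^2$. So Lemma~\ref{lem:two} applies. In either case the acceptance probability is within $O(\eta)$ of its value under $\nu^{\otimes N}$, which does not depend on $u$.
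\end{proof}

\subsection{One Message Is Not Enough}

\begin{proposition}\label{prop:ma}
Suppose that a verifier with $V\ge1$ calls verifies $\Pi^\star$, with $\tau_c=0$ and $\tau_f=1/2$, from a single prover message of at most $C\ge1$ bits. Then $VC=\Omega(N^{1/3})$, even if the honest prover knows $\D$.
\end{proposition}
\begin{proof}
Put $k=C+3$. Repeat the verification $O(k)$ times on the same message and take the majority, so that the error is below $6^{-k}/2$. When $\D$ is uniform on a set $U$, this takes $V'=O(VC)$ samples and membership queries to $U$. Suppose that $N\ge33V'^3$. Choose $s\in[2V'^2,8V'^2]$ such that $2s$ is a power of $4$.

There are fewer than $2^{C+1}$ messages. So some fixed message is accepted with probability at least $2\cdot2^{-k}$ when $U$ is a random set of size $2s$. Call a membership query a \emph{hit} if it finds a previously unknown point of $U$. The probability of at least $k$ hits is at most $(2sV'/(N-V'))^k\le2^{-k}$. Thus accepting runs with fewer than $k$ hits have probability at least $2^{-k}$.

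Given the history, $U$ is uniform among the sets of its size that are consistent with the history. We compare the probability of each step when $|U|=s$ with its probability when $|U|=2s$. If $d\le V'$ points of $U$ are known, the ratio is $(s-d)/(2s-d)\ge1/3$ for a hit. It is $(1-d/s)/(1-d/(2s))\ge1-V'/s$ for a sample that is a new point. For every other step it is at least $1$. As $(1-V'/s)^{V'}\ge1/2$, the same message is accepted with probability at least $2^{-k}3^{-k}/2$ when $U$ is a random set of size $s$. This contradicts soundness, so $N<33V'^3$.
\end{proof}

\section{Probability Mass Verification}

In this section we give a two-message protocol after which the verifier can estimate probabilities on its own. The estimates are reliable at every point of the support, and an honest prover makes them available at most points. For $x$ in the support, let
\[
r(x)=|\{y:\D[y]\ge\D[x]\}|\qquad\text{and}\qquad w(x)=r(x)\,\D[x]\le1 .
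\]
The $i$-th heaviest point has $r\ge i$, so $\E_{x\sim\D}[1/w(x)]=\sum_x1/r(x)\le1+\ln N$. By Markov's inequality,
\begin{equation}\label{eq:w}
\Pr_{x\sim\D}[w(x)<\omega]\le\omega\,(1+\ln N).
\end{equation}

\subsection{A Coin That The Prover Cannot Bias}

Identify $[N]$ with a subset of the field $\mathbb F_{2^n}$, where $n$ is chosen below. Let $M\le2^n$ be a power of two. A \emph{random hash} $h$ maps $y$ to the first $\log_2M$ bits of $\gamma y$, for a uniformly random nonzero field element $\gamma$. Each \emph{cell} $h^{-1}(c)\subseteq[N]$ has at most $2^n/M$ points, and two distinct points collide with probability at most $1/M$. So if $c$ is uniform and independent of $h$, then for $y\ne y'$,
\begin{equation}\label{eq:hash}
\Pr[h(y)=c]=1/M\qquad\text{and}\qquad\Pr[h(y)=h(y')=c]\le1/M^2 .
\end{equation}

\begin{framed}
\noindent\textbf{An $(M,t)$-Block}
\begin{enumerate}
\item \textbf{Challenge.} The verifier draws a random hash $h$ and prepares $t$ independent \emph{trials}. With probability $1/(t+1)$ a trial is a \emph{decoy}, and its value $c$ is uniform. Otherwise it is \emph{planted}: the verifier draws $z\sim\D$ and sets $c=h(z)$. It reveals $h$ and the $t$ values $c$.
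\item \textbf{Response.} For each trial, the responder returns a point $y\in h^{-1}(c)$, or $\bot$. Invalid responses count as $\bot$.
\item \textbf{$\Toss(x)$.} For each trial with $y\ne\bot$, the verifier makes a fresh pair query on $\{x,y\}$. The trial shows $\Heads$ if it is planted, $z=y$, and $x$ wins. It shows $\Tails$ if it is a decoy and $y$ wins. All other trials are silent. The output is the outcome of the first trial that is not silent, or $\bot$ if there is none.
\end{enumerate}
\end{framed}

\begin{lemma}[Fixed Odds]\label{lem:odds}
Fix $x$ with $\D[x]>0$. Run any number of independent blocks in parallel, against any responder that sees all the challenges. Conditionally on all challenges and responses, the outputs of $\Toss(x)$ on the different blocks are independent. Each trial of an $(M,t)$-block, and also the output of the block, satisfies
\[
\Pr[\Heads]=tM\D[x]\cdot\Pr[\Tails]
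\]
under this conditioning.
\end{lemma}
\begin{proof}
The hidden data of a trial are its type and, if it is planted, its sample $z$. Given the challenges, the hidden data of different trials are independent. They are also independent of the responses, so conditioning on the responses changes nothing.

Consider a trial with value $c$ and response $y\in h^{-1}(c)$. Let $\kappa>0$ be the probability of the value $c$ given $h$. By Bayes' rule,
\[
\Pr[\Heads]=\frac{t\,\D[y]}{(t+1)\kappa}\cdot\frac{\D[x]}{\D[x]+\D[y]},
\qquad
\Pr[\Tails]=\frac{1}{(t+1)M\kappa}\cdot\frac{\D[y]}{\D[x]+\D[y]} .
\]
These satisfy the identity. If $y=\bot$, both probabilities are zero. Finally, the block outputs a given outcome with probability
\[
\sum_i\Pr[\text{trials before $i$ are silent}]\cdot\Pr[\text{trial $i$ shows that outcome}],
\]
so it satisfies the identity too.
\end{proof}

\subsection{Two Honest Responders}

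Both responders use fresh randomness and fresh oracle calls for each block. Neither needs to know $x$.
\begin{itemize}
\item \Sampler{} draws a pool of $M$ samples. It answers each trial with the first sample of the pool that lies in the cell, or with $\bot$ if there is none.
\item \Scanner{} is used only with $t=1$. It applies Lemma~\ref{lem:ko} to the cell, making $O(2^n/M)$ pair queries. It returns $\bot$ if the cell is empty.
\end{itemize}

\begin{lemma}[Progress]\label{lem:prog}
With either responder, and for every $x$ in the support, $\Toss(x)\neq\bot$ with probability at least $w(x)/24$.
\end{lemma}
\begin{proof}
Write $p=\D[x]$, $r=r(x)$ and $R=\{y:\D[y]\ge p\}$. Condition on $h$ and, for \Sampler, on the pool. The trials are then independent and identically distributed. Let $\beta$ be the conditional probability that a decoy shows $\Tails$. By Lemma~\ref{lem:odds}, a trial is not silent with probability
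\[
\xi_t=\frac{\beta\,(1+tMp)}{t+1}.
\]
We have $t\xi_t\ge\xi_1$. Also $\xi_1\le1$, since it is the same probability for a block with one trial. So the block gives an outcome with probability
\[
1-(1-\xi_t)^t\ge1-e^{-\xi_1}\ge\xi_1/2=\beta(1+Mp)/4 .
\]
It remains to show that $\E[\beta]\,(1+Mp)\ge rp/6$. In the rest of the proof, the cell is that of a decoy.

For \Sampler, fix $y\in R$ and let $\sigma$ be the mass of the cell. Given a cell that contains $y$, the response is $y$ with probability
\[
\frac{\D[y]}{\sigma}\bigl(1-(1-\sigma)^M\bigr)\ge\frac{M\D[y]}{1+M\sigma},
\]
because $(1-\sigma)^M\le1/(1+M\sigma)$. By~\eqref{eq:hash}, the cell contains $y$ with probability $1/M$, and given this, $\E\sigma\le\D[y]+1/M$. By Jensen's inequality, the response is $y$ with probability at least $\D[y]/(2+M\D[y])\ge p/(2+Mp)$. Each $y\in R$ wins against $x$ with probability at least $1/2$. Hence $\E[\beta]\ge rp/(4+2Mp)$, which suffices.

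For \Scanner, let $Y$ be the number of points of $R$ in the cell. By~\eqref{eq:hash}, $\E Y=r/M$ and $\E Y^2\le r/M+r^2/M^2$. So $\Pr[Y>0]\ge(\E Y)^2/\E Y^2\ge r/(M+r)$. If $Y>0$, then with probability at least $1/2$ the response has mass at least $p/2$, and it then wins against $x$ with probability at least $1/3$. Thus $\E[\beta]\ge r/(6(M+r))$. This suffices, since $rp\le1$ gives $1+Mp\ge p(M+r)$.
\end{proof}

\subsection{Estimating The Mass Of A Point}

Fix integers $V,C\ge1$ and $S,Q\ge0$ such that
\begin{equation}\label{eq:budget}
K(V+Q)\ge N,\qquad\text{where }K=V^2+S\min\{V,C\}.
\end{equation}

\begin{framed}
\noindent\textbf{The Evaluation Protocol}

\medskip\noindent\textbf{Parameters:} $\varepsilon,\omega,\delta\in(0,1)$. Set
\[
n=\lceil\log_2(N/\omega)\rceil,\qquad g=\lceil200\,\varepsilon^{-2}\ln(2(n+1)/\delta)\rceil,\qquad m=\lceil48g/\omega\rceil .
\]
\textbf{Setup:} For each \emph{scale} $j\in\{0,\dots,n\}$, run $m$ independent $(M,t)$-blocks with $tM=2^j$. The first rule below that applies determines $M$ and the responder.
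\begin{enumerate}
\item[(a)] If $2^j\le2V^2$, let $M$ be the largest power of two not exceeding $\min\{2^j,V\}$. The verifier runs \Sampler.
\item[(b)] If $2^j\le2S\min\{V,C\}$, let $M$ be the largest power of two not exceeding $\min\{2^j,S\}$. The prover runs \Sampler.
\item[(c)] Otherwise let $M=2^j$. The prover runs \Scanner{} if $Q\ge V$, and the verifier runs it if $Q<V$.
\end{enumerate}
The verifier sends all challenges meant for the prover in one message, and receives all responses in one message. When it responds to itself, it gives the responder only the challenge.

\medskip\noindent\textbf{$\Eval(x)$:} Perform a binary search over $j\in\{0,\dots,n\}$. At scale $j$, run $\Toss(x)$ on the $m$ blocks. If fewer than $g$ of them give an outcome, return $\bot$. Otherwise let $f_j$ be the fraction of $\Heads$ among the first $g$ outcomes.
\begin{itemize}
\item If $f_j<1/4$, continue among the larger scales.
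\item If $f_j>3/4$, continue among the smaller scales.
\item Otherwise return $2^{-j}f_j/(1-f_j)$.
\end{itemize}
If no scales remain, return $\bot$.
\end{framed}

\begin{theorem}[Certified Evaluation]\label{thm:eval}
For every fixed $x$ with $\D[x]>0$, the following hold over the randomness of the setup and of $\Eval$.
\begin{enumerate}
\item \textbf{Completeness:} If the prover is honest and $w(x)\ge\omega$, then $\Pr[\Eval(x)=\bot]\le2\delta$.
\item \textbf{Soundness:} For every prover, with probability at least $1-\delta$, either $\Eval(x)=\bot$ or $e^{-\varepsilon}\le\Eval(x)/\D[x]\le e^{\varepsilon}$.
\end{enumerate}
The verifier makes $O(mV(n+1/\omega))$ calls in the setup and $O(mV\log n)$ calls in each evaluation. The honest prover draws $O(mnS)$ samples and makes $O(mQ/\omega)$ pair queries. The communication is $O(mn^2\min\{V,C\})$ bits.
\end{theorem}
\begin{proof}
For the analysis, run $\Toss(x)$ once on every block of every scale. Put $\theta_j=2^j\D[x]/(1+2^j\D[x])$. Condition on all challenges and responses, and on which blocks output $\bot$. By Lemma~\ref{lem:odds}, the remaining outputs at scale $j$ are independent, and each is $\Heads$ with probability $\theta_j$. Let $\mathcal E$ be the event that $|f_j-\theta_j|\le\varepsilon/20$ at every scale with at least $g$ outcomes. By Hoeffding's inequality, $\mathcal E$ fails with probability at most $2(n+1)e^{-g\varepsilon^2/200}\le\delta$.

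\textbf{Soundness:}
Suppose that $\mathcal E$ holds and that a value is returned at scale $j$. Then $f_j$ and $\theta_j$ lie in $[1/5,4/5]$, where the derivative of $\ln(\theta/(1-\theta))$ is at most $25/4$. Since $\theta_j/(1-\theta_j)=2^j\D[x]$, the logarithm of the returned value is within $\varepsilon$ of $\ln\D[x]$.

\textbf{Completeness:}
With honest responders the blocks are independent. By Lemma~\ref{lem:prog}, the expected number of outcomes at each scale is at least $m\omega/24\ge2g$. By the Chernoff bound, all scales have at least $g$ outcomes except with probability $(n+1)e^{-g/4}\le\delta$. Assume this and $\mathcal E$.

As $\D[x]\ge\omega/N\ge2^{-n}$, some scale $j^\star$ has $2^{j^\star}\D[x]\in(1/2,1]$, that is, $\theta_{j^\star}\in(1/3,1/2]$. If $f_j<1/4$, then $\theta_j<1/3$, so $j<j^\star$. If $f_j>3/4$, then $\theta_j>1/2$, so $j>j^\star$. The search never discards $j^\star$, so it returns a value.

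\textbf{Complexity:}
Under rule (a), $M\le V$ and $t\le4V$. Under rule (b), $M\le S$ and $t\le4\min\{V,C\}$. Under rule (c), $t=1$ and $2^j>K$. By~\eqref{eq:budget}, the sum of $2^n/2^j$ over the scales of type (c) is at most
\[
\frac{2^{n+1}}{K}\le\frac{4N}{\omega K}\le\frac{8\max\{V,Q\}}{\omega}.
\]
So the tournaments cost $O(m\max\{V,Q\}/\omega)$ pair queries in total, and they are run by the party with the larger budget. There are $m(n+1)$ blocks. Each takes at most $t$ samples to prepare and $O(tn)$ bits to transmit. An evaluation visits $O(\log n)$ scales and makes at most $mt$ queries at each. The stated bounds follow.
\end{proof}

\section{Interactive Proofs For Label-Invariant Properties}

It remains to recover the sorted probability vector from approximate masses of a few samples. For $p>0$, let $\varphi_p$ be the uniform density on $(0,p)$. For $v>0$, let $F(v)=|\{y:\D[y]>v\}|$. Then $\E_{x\sim\D}[\varphi_{\D[x]}(v)]=F(v)$. All norms of functions below are taken in $L^1(0,\infty)$.

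\begin{lemma}\label{lem:emp}
Let $\varepsilon\in(0,1)$ and $k\ge\varepsilon^{-2}\ln(N/\varepsilon)$. For independent $x_1,\dots,x_k\sim\D$, the function $\overline F=\frac1k\sum_i\varphi_{\D[x_i]}$ satisfies $\E\|\overline F-F\|_1\le3\varepsilon$.
\end{lemma}
\begin{proof}
For every $v$ we have $\E|\overline F(v)-F(v)|\le2F(v)\le2N$. So the range $v\le\varepsilon/N$ contributes at most $2\varepsilon$. Both functions vanish for $v\ge1$. Put $G(v)=\E_{x\sim\D}[\varphi_{\D[x]}(v)^2]$, and note that $\int_0^\infty vG(v)\,dv=1/2$. By the Cauchy--Schwarz inequality, the remaining range contributes at most
\[
\int_{\varepsilon/N}^1\sqrt{\frac{G(v)}k}\,dv
\le\Bigl(\frac1k\int_{\varepsilon/N}^1\frac{dv}v\Bigr)^{1/2}\Bigl(\int_0^\infty vG(v)\,dv\Bigr)^{1/2}\le\varepsilon .\qedhere
\]
\end{proof}

\begin{framed}
\noindent\textbf{The Histogram Protocol}

\medskip\noindent\textbf{Parameters:} $\tau\in(0,1)$. Set
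\[
\varepsilon=\frac{\tau}{33},\qquad k=\Bigl\lceil\frac{\ln(N/\varepsilon)}{\varepsilon^2}\Bigr\rceil,\qquad\omega=\frac{\varepsilon}{10(1+\ln N)},\qquad\delta=\frac1{100k}.
\]
\begin{enumerate}
\item Run the setup of the Evaluation Protocol. There is no further interaction.
\item Draw fresh samples $x_1,\dots,x_k\sim\D$ and compute $p_i=\Eval(x_i)$. Reject if more than $\varepsilon k$ of these are $\bot$.
\item Let $\widehat F=\frac1k\sum_{i:\,p_i\ne\bot}\varphi_{p_i}$. For $\ell\in[N]$, let $\psi_\ell(a)=\min\{1,\max\{0,a-\ell+1\}\}$ and $q_\ell=\int_0^\infty\psi_\ell(\widehat F(v))\,dv$. Output the distribution $\widehat\D=q/\|q\|_1$.
\end{enumerate}
\end{framed}

\begin{theorem}[Two-Message Proof System For Histograms]\label{thm:main}
Let $\tau\in(0,1)$, and let the integers $V,C\ge1$ and $S,Q\ge0$ satisfy $(V^2+S\min\{V,C\})(V+Q)\ge N$. For every distribution $\D$ over $[N]$, the Histogram Protocol has the following guarantees.
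\begin{enumerate}
\item \textbf{Completeness:} With the honest prover, the verifier outputs $\widehat\D$ with $\RL(\D,\widehat\D)\le\tau$ with probability at least $3/4$.
\item \textbf{Soundness:} With any prover, the verifier outputs $\widehat\D$ with $\RL(\D,\widehat\D)>\tau$ with probability at most $1/8$.
\end{enumerate}
Its costs are as follows.
\begin{enumerate}
\item \textbf{Verifier:} $V\cdot\Ot(\tau^{-5}\log^2N)$ calls.
\item \textbf{Honest prover:} $S\cdot\Ot(\tau^{-3}\log^2N)$ samples and $Q\cdot\Ot(\tau^{-4}\log^2N)$ pair queries.
\item \textbf{Communication:} $C\cdot\Ot(\tau^{-3}\log^3N)$ bits in two messages. If $S=Q=0$, there is no communication.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Soundness:}
The points $x_i$ are independent of the setup, so Theorem~\ref{thm:eval} applies to each of them. By a union bound, except with probability $k\delta=0.01$, every $p_i\neq\bot$ is within a factor $e^\varepsilon$ of $\D[x_i]$. By Lemma~\ref{lem:emp} and Markov's inequality, $\|\overline F-F\|_1\le30\varepsilon$ except with probability $0.1$. Assume both events, and assume that the verifier does not reject.

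For $p\le p'$ we have $\|\varphi_p-\varphi_{p'}\|_1=2(1-p/p')\le2\ln(p'/p)$. The omitted indices contribute at most $\varepsilon$ to $\|\widehat F-\overline F\|_1$, and the others contribute at most $2\varepsilon$. Hence $\|\widehat F-F\|_1\le33\varepsilon=\tau$.

Let $d_1\ge\dots\ge d_N$ be the probabilities of $\D$. The function $F$ is integer-valued, and $F(v)\ge\ell$ exactly when $v<d_\ell$. So $d_\ell=\int_0^\infty\psi_\ell(F(v))\,dv$. Since $\sum_\ell|\psi_\ell(a)-\psi_\ell(a')|\le|a-a'|$, we obtain $\|q-d\|_1\le\tau$. Normalising moves $q$ by $|1-\|q\|_1|\le\tau$. Therefore $\RL(\D,\widehat\D)\le\frac12\|\widehat\D-d\|_1\le\tau$. The total failure probability is at most $0.11$.

\textbf{Completeness:}
By~\eqref{eq:w} and Markov's inequality, with probability at least $0.9$ at most $\varepsilon k$ of the $x_i$ have $w(x_i)<\omega$. Except with probability $2k\delta=0.02$, all the others receive a value. Together with the soundness analysis, this gives a correct output with probability at least $0.77$.

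\textbf{Complexity:}
We have $n=O(\log(N/\tau))$, $1/\omega=O(\tau^{-1}\log N)$, $k=\Ot(\tau^{-2}\log N)$ and $m=\Ot(\tau^{-3}\log N)$. Substitute these into Theorem~\ref{thm:eval}, with $k$ evaluations. If $S=Q=0$, no block is assigned to the prover.
\end{proof}

\begin{corollary}[All Label-Invariant Properties]\label{cor:prop}
Under the same condition on $V,S,Q,C$, every label-invariant property $\Pi$ can be verified with any parameters $0\le\tau_c<\tau_f\le1$, at the costs of Theorem~\ref{thm:main} for $\tau=(\tau_f-\tau_c)/3$.
\end{corollary}
\begin{proof}
Accept if the protocol outputs $\widehat\D$ with $\TV(\widehat\D,\Pi)\le\tau_c+\tau$, and apply~\eqref{eq:lip}.
\end{proof}

\begin{remark}
The protocol is also computationally efficient. \Sampler{} stores its pool in a table indexed by hash value, and \Scanner{} enumerates an affine subspace. The output $\widehat\D$ is a step function with $O(k)$ steps. So each party runs in time within a factor $\poly(\log N,1/\tau)$ of its budget, apart from the final check of $\widehat\D$ against $\Pi$.
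\end{remark}

\section{Conclusion And Open Problems}

Theorems~\ref{thm:lb} and~\ref{thm:main} determine which budgets suffice for verifying label-invariant properties with a \PCond{} oracle. Two messages achieve the whole trade-off, and one message cannot achieve its polylogarithmic end. Some finer questions remain.
\begin{enumerate}
\item Our bounds match only up to $\poly(\log N,1/\tau)$ factors, which we have not optimised. In particular, our verifier makes more calls than the roughly $\sqrt{\log N}$ that suffice for identity testing~\cite{Nar21}. What is the prover's exact cost as a function of both $N$ and $\tau$?
\item We count the verifier's samples and pair queries together. What is the trade-off when they have separate budgets?
\item Both our protocol and the support size test of~\cite{BBCS25} rely on hiding a sample from the prover. What is the trade-off for public-coin protocols?
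\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AH91} W.~Aiello and J.~H{\aa}stad. Statistical zero-knowledge languages can be recognized in two rounds. \emph{J. Comput. Syst. Sci.}, 1991.
\bibitem{AGR25} N.~Amir, O.~Goldreich and G.~Rothblum. Doubly sub-linear interactive proofs of proximity. \emph{ITCS}, 2025.
\bibitem{BM09} B.~Barak and M.~Mahmoody. Merkle puzzles are optimal. \emph{CRYPTO}, 2009.
\bibitem{BH84} A.~Barbour and P.~Hall. On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.}, 1984.
\bibitem{Ben76} C.~Bennett. Efficient estimation of free energy differences from Monte Carlo data. \emph{J. Comput. Phys.}, 1976.
\bibitem{BBCS25} A.~Biswas, M.~Bun, C.~Canonne and S.~Sivakumar. Interactive proofs for distribution testing with conditional oracles. arXiv:2511.22122, 2025.
\bibitem{CPS26} C.~Canonne, S.~Polgar, A.~V.~Singh, A.~Thyagarajan and Q.~Yang. Verification of statistical properties: redefining the possible. arXiv:2611.26951, 2026.
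\bibitem{CRS15} C.~Canonne, D.~Ron and R.~Servedio. Testing probability distributions using conditional samples. \emph{SIAM J. Comput.}, 2015.
\bibitem{CFGM16} S.~Chakraborty, E.~Fischer, Y.~Goldhirsh and A.~Matsliah. On the power of conditional samples in distribution testing. \emph{SIAM J. Comput.}, 2016.
\bibitem{CG18} A.~Chiesa and T.~Gur. Proofs of proximity for distribution testing. \emph{ITCS}, 2018.
\bibitem{FOPS17} M.~Falahatgar, A.~Orlitsky, V.~Pichapati and A.~T.~Suresh. Maximum selection and ranking under noisy comparisons. \emph{ICML}, 2017.
\bibitem{For87} L.~Fortnow. The complexity of perfect zero-knowledge. \emph{STOC}, 1987.
\bibitem{GHR25} O.~Goldreich, T.~Herman and G.~Rothblum. Interactive proof systems for FARNESS. Preprint, 2025.
\bibitem{GR25} O.~Goldreich and G.~Rothblum. On doubly-sublinear interactive proofs for distributions. Preprint, 2025.
\bibitem{GS86} S.~Goldwasser and M.~Sipser. Private coins versus public coins in interactive proof systems. \emph{STOC}, 1986.
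\bibitem{HR22} T.~Herman and G.~Rothblum. Verifying the unseen: interactive proofs for label-invariant distribution properties. \emph{STOC}, 2022.
\bibitem{HR23} T.~Herman and G.~Rothblum. Doubly-efficient interactive proofs for distribution properties. \emph{FOCS}, 2023.
\bibitem{HR25} T.~Herman and G.~Rothblum. Proving natural distribution properties is harder than testing them. ECCC TR25-152, 2025.
\bibitem{IR89} R.~Impagliazzo and S.~Rudich. Limits on the provable consequences of one-way permutations. \emph{STOC}, 1989.
\bibitem{MOS13} E.~Mossel, K.~Oleszkiewicz and A.~Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.}, 2013.
\bibitem{MPX07} R.~Motwani, R.~Panigrahy and Y.~Xu. Estimating sum by weighted sampling. \emph{ICALP}, 2007.
\bibitem{Nar21} S.~Narayanan. On distribution testing in the conditional sampling model. arXiv:2007.09895, 2020.
\bibitem{ST20} K.~R.~Sahasranand and H.~Tyagi. Communication complexity of distributed high dimensional correlation testing. arXiv:2005.10571, 2020.
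\end{thebibliography}

\end{document}
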